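\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\1}{\mathbf{1}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Weyl's law for arbitrary convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Weyl's law for the Hilbert--Brunn--Minkowski operator of a convex body, with no assumption on smoothness or curvature. The leading coefficient is the centro-affine surface area. As consequences, we find the limiting distribution of the eigenfunctions and show that the spectrum distinguishes ellipsoids from all other centered convex bodies.
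\end{abstract}

\maketitle

\section{Introduction and main result}

Let $n=d+1\geq 2$ and let $\K$ be the set of convex bodies in $\R^n$ that contain the origin in their interior. By $\K_+^\infty$ we denote the subset of bodies with smooth boundary and positive Gauss curvature. For $K\in\K_+^\infty$ the Hilbert--Brunn--Minkowski operator $H_K$ is an elliptic operator on the sphere $\Sph^d$, and the number $N(\lambda,H_K)$ of its eigenvalues less than $\lambda$ obeys Weyl's law
\begin{equation}\label{eq:weyl}
\lim_{\lambda\to\infty} \lambda^{-d/2} N(\lambda,H_K) = L_d^\cl \int_{\partial K} \frac{\kappa^{1/2}}{(X\cdot\nu)^{d/2}}\,d\mathcal H^d(X) \,.
\end{equation}
Here $\nu$ is the outer unit normal and $\kappa$ the Gauss curvature at $X$, and $L_d^\cl$ is $(2\pi)^{-d}$ times the volume of the unit ball in $\R^d$. The integral is the \emph{centro-affine surface area} of $K$. Since $\nu$ and $\kappa$ exist almost everywhere on any convex surface, it is defined, and finite, for every $K\in\K$; see \cite{Lu,Hu1}.

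The operator goes back to Hilbert's proof of the Brunn--Minkowski inequality \cite[Chapter XIX]{Hi}. The linearly invariant version used here is due to Kolesnikov and Milman \cite{KoMi}, and Milman \cite{Mi2} identified it with the centro-affine Laplacian of $\partial K$. Its spectrum governs the linearization of the $L^p$-Minkowski problems. Extremal bodies in convex geometry are often not smooth, and this has led to a spectral theory for general bodies. Shenfeld and van Handel \cite{ShHa} represented mixed volumes of arbitrary bodies by selfadjoint operators in order to find the extremals of Minkowski's quadratic inequality. The first nonzero even eigenvalue was studied by Milman \cite{Mi1} for arbitrary symmetric bodies and by Hu and Ivaki \cite{HuIv1,HuIv2} for polytopes. These works concern the bottom of the spectrum.

We address the other end of the spectrum and show that \eqref{eq:weyl} is true for \emph{every} $K\in\K$. To our knowledge this was unknown in all dimensions $n\geq 3$. The difficulty is that the coefficients of $H_K$ are merely measures. They can degenerate on large sets, and edges, facets and Cantor-like singularities can be dense in $\partial K$. It turns out that none of these singular parts contributes to leading order.

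Let us define the operator. We write $h_K$ for the support function and $S_K$ for the surface area measure of $K$, and $\mathsf V$ for the mixed volume; see \cite{Sc}. All functions are real-valued. Every $f\in C^\infty(\Sph^d)$ is a difference of support functions, so by multilinearity we can set
\begin{equation}\label{eq:form}
t_K[f] := (n-1)\left( \int_{\Sph^d} f^2\,d\mu_K - n\,\mathsf V(f,f,K,\ldots,K) \right),
\qquad d\mu_K := \frac{dS_K}{h_K} \,.
\end{equation}
This is the form behind the mixed volume Rayleigh quotient in \cite{Mi1}. It is nonnegative, and $H_K$ is the selfadjoint operator in $L^2(\mu_K)$ that it generates; see Subsection \ref{sec:operator}. For the unit ball $\mathbb B$ it is the Laplace--Beltrami operator on $\Sph^d$.

By the \emph{index} of a quadratic form we mean the supremum of the dimensions of the subspaces on which it is negative definite. For $V\in L^1(\mu_K)$ and $\hbar>0$, let $N_\hbar(V)$ be the index of
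$$
\hbar^2\, t_K[f] + \int_{\Sph^d} V f^2\,d\mu_K \,, \qquad f\in C^\infty(\Sph^d) \,.
$$
For bounded $V$ this equals $N(0,\hbar^2H_K+V)$. Finally, we put $V_-:=\max\{-V,0\}$ and define a measure $\omega_K$ on $\Sph^d$ by
$$
\int_{\Sph^d} U\,d\omega_K := \int_{\partial K} U(\nu)\, \frac{\kappa^{1/2}}{(X\cdot\nu)^{d/2}}\,d\mathcal H^d(X) \,.
$$
It is absolutely continuous with respect to $\mu_K$.

\begin{theorem}\label{main}
Let $K\in\K$ and let $V\in L^1(\mu_K)$ with $V_-\in L^\infty(\mu_K)$. Then
\begin{equation}\label{eq:main}
\lim_{\hbar\to 0} \hbar^d N_\hbar(V) = L_d^\cl \int_{\Sph^d} V_-^{d/2}\,d\omega_K \,.
\end{equation}
In particular, \eqref{eq:weyl} holds for every $K\in\K$.
\end{theorem}

\emph{Remarks.} (a) For $n=2$ the mixed volume in \eqref{eq:form} does not involve $K$, and one has a closed string with mass distribution $\mu_K$. In this case \eqref{eq:weyl} is essentially a classical formula of Krein \cite{Kr}; see also McKean and Ray \cite{McRa}. For $n\geq 3$ the energy is singular as well as the mass.\\
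(b) Birman and Solomyak \cite{BiSo} proved Weyl's law for measurable and possibly degenerate coefficients, under integrability conditions on the coefficient matrix and its inverse. A general convex body satisfies no such conditions.\\
(c) The right side of \eqref{eq:weyl} vanishes for polytopes, so it is discontinuous at every body for which it is positive. One therefore cannot simply pass to the limit from the smooth case.\\
(d) No remainder estimate is valid for all $K\in\K$. Indeed, let $r(\lambda)>0$ tend to zero as $\lambda\to\infty$. Since $N(\lambda,H_K)$ is lower semicontinuous in $K$, the bodies with $N(\lambda,H_K)>m\, r(\lambda)\lambda^{d/2}$ for some $\lambda>m$ form an open set for each integer $m\geq1$. This set contains $\K_+^\infty$ and so is dense. Moreover, $\omega_K=0$ for a residual set of bodies \cite{Za}. By Baire's theorem there is a $K$ with $\omega_K=0$ for which $N(\lambda,H_K)$ is not $O(r(\lambda)\lambda^{d/2})$.\\
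(e) The lower bound in \eqref{eq:main} is proved for all $V\in L^1(\mu_K)$. For the upper bound we use that $V_-$ is bounded, and we do not claim that this assumption is optimal.\\
(f) The main work lies in the upper bound. By the Brascamp--Lieb inequality \cite{BrLi}, the number of eigenvalues coming from a piece of $\partial K$ is at most the number of facets needed to approximate that piece. We count these facets in Minty's parametrization \cite{Mn} of the subdifferential, where they have bounded density. This is a version of Dudley's construction of approximating polytopes \cite{Du}. A pointwise analysis and Fatou's lemma then give the sharp constant. The scheme of an almost everywhere limit with an integrable majorant is familiar from the work of Sch\"utt and Werner \cite{ScWe,Sch} on floating bodies and random polytopes.\\
(g) Theorem \ref{main} implies that the eigenfunctions are, on average, distributed according to $\omega_K$. This is Theorem \ref{weak} below.

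\medskip

By Theorem \ref{main} the spectrum of $H_K$ consists of eigenvalues $\lambda_1(K)\leq\lambda_2(K)\leq\ldots$, repeated according to multiplicity. If there are only finitely many, as for a polytope, we set the remaining $\lambda_k(K)$ equal to $\infty$.

\begin{corollary}\label{ellipsoid}
Let $K\in\K$ have its centroid at the origin. Then the limit of $\lambda_k(K)/\lambda_k(\mathbb B)$ as $k\to\infty$ exists in $[1,\infty]$, and it equals $1$ if and only if $K$ is an ellipsoid. In particular, if $H_K$ and $H_{\mathbb B}$ are isospectral, then $K$ is an ellipsoid.
\end{corollary}

\begin{proof}
By \eqref{eq:weyl} the limit equals $(n|\mathbb B|/\omega_K(\Sph^d))^{2/d}$. What remains is the centro-affine isoperimetric inequality \cite{Lu,Hu1}, whose derivation we recall. Let $K^\circ$ be the polar body. Since $\kappa$ is the density of the absolutely continuous part of the Gauss curvature measure,
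$$
\omega_K(\Sph^d)^2 \leq \int_{\partial K} X\cdot\nu\,d\mathcal H^d \int_{\partial K} \frac{\kappa\,d\mathcal H^d}{h_K(\nu)^{n}}
\leq n|K| \int_{\Sph^d} \frac{d\mathcal H^d}{h_K^{n}} = n^2|K||K^\circ| \,.
$$
By the Blaschke--Santal\'o inequality, $|K||K^\circ|\leq|\mathbb B|^2$, with equality only for ellipsoids \cite{Pe}. Conversely, $\omega_K(\Sph^d)$ is invariant under invertible linear maps, so it equals $n|\mathbb B|$ for centered ellipsoids.
\end{proof}

Milman \cite{Mi1} characterized ellipsoids among symmetric $C^2$ bodies of positive curvature by their first nonzero even eigenvalue. Corollary \ref{ellipsoid} needs neither symmetry nor regularity, but it uses the tail of the spectrum instead of a single eigenvalue.

Section \ref{sec:prelim} contains formulas for $t_K$ and a Poincar\'e inequality. The lower and upper bounds are proved in Sections \ref{sec:lower} and \ref{sec:upper} and combined in Subsection \ref{sec:proof}. Eigenfunctions are treated in Section \ref{sec:weak}.


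\section{Preliminaries}\label{sec:prelim}

\subsection{Basic properties of the form}\label{sec:operator}

Let $K\in\K_+^\infty$ and let $R:=\nabla^2h_K+h_K\,\mathrm{Id}$, with covariant derivatives on $\Sph^d$. Then $dS_K=\det R\,d\mathcal H^d$, the cofactor matrix $\cof R$ is divergence free, and
$$
n(n-1)\,\mathsf V(f,f,K,\ldots,K) = \int_{\Sph^d} f \Tr\left( \cof R\, (\nabla^2 f+f\,\mathrm{Id}) \right) d\mathcal H^d \,.
$$
With $z:=f/h_K$ the integrand equals $(n-1)z^2h_K\det R+z\Div(h_K^2\cof R\,\nabla z)$. This gives the known identity \cite[Section 5]{KoMi}
\begin{equation}\label{eq:smooth}
t_K[f] = \int_{\Sph^d} h_K^2\, \nabla z\cdot R^{-1}\nabla z\,dS_K \,.
\end{equation}

For fixed $f$, both $t_K[f]$ and $\int f^2\,d\mu_K$ are continuous in $K\in\K$ with respect to the Hausdorff metric, and $\K_+^\infty$ is dense in $\K$. It follows from \eqref{eq:smooth} that for all $K\in\K$ we have $t_K\geq 0$, and $t_K[f+g]=t_K[f]+t_K[g]$ if $f$ and $g$ have disjoint supports.

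The form $t_K$ need not be closable in $L^2(\mu_K)$, and we pass to its regular part in the manner of \cite{Si}. Let $\mathcal D$ be the Hilbert space obtained by completing $C^\infty(\Sph^d)$, modulo null vectors, with respect to $t_K[f]+\int f^2\,d\mu_K$. The natural map $j:\mathcal D\to L^2(\mu_K)$ identifies $(\ker j)^\perp$ with a dense subspace of $L^2(\mu_K)$ on which $t_K$ is closed, and $H_K$ is the associated operator. For $f\in(\ker j)^\perp$ and $g\in\ker j$ we have $t_K[f+g]=t_K[f]+t_K[g]\geq t_K[f]$. Hence, for bounded $V$, the form defining $N_\hbar(V)$ has the same index on $(\ker j)^\perp$ as on $\mathcal D$ and, by density, as on $C^\infty(\Sph^d)$. Thus $N_\hbar(V)=N(0,\hbar^2H_K+V)$. Together with the continuity noted above, this also shows that $N(\lambda,H_K)$ is lower semicontinuous in $K$.


\subsection{Two systems of coordinates}

Let $I:=[-1,1]^d$. Each of the $2n$ facets of the cube $[-1,1]^n$ is of the form $\iota(I)$, where $\iota:\R^d\to\R^n$ inserts a coordinate $\pm1$. We write $\sum_\iota$ for the sum over these maps. Suppressing the dependence on $\iota$, we set
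$$
\phi(x) := h_{K^\circ}(\iota(x)) \,, \qquad \psi(y) := h_K(\iota(y)) \,, \qquad \theta(y) := \iota(y)/|\iota(y)| \,.
$$
The functions $\phi$ and $\psi$ are positive, convex and Lipschitz on $\R^d$. The maps $X(x):=\iota(x)/\phi(x)$ parametrize $\partial K$, and the maps $\theta$ parametrize $\Sph^d$. In computations we take $\iota(x)=(x,1)$. Where $\phi$ is differentiable, the outer unit normal $\nu(x)$ at $X(x)$ is then the direction of $(\nabla\phi,\phi-x\cdot\nabla\phi)$.

We use Alexandrov's theorem in the following form; see, e.g., \cite{AlAm}. For almost every $x_0$ the function $\phi$ is differentiable at $x_0$ and there is a symmetric matrix $A=:D^2\phi(x_0)\geq 0$ such that
\begin{equation}\label{eq:alex}
\sup_{y\in\partial\phi(x)} |y-\nabla\phi(x_0)-A(x-x_0)| = o(|x-x_0|) \qquad\text{as}\ x\to x_0 \,.
\end{equation}
At such a point $\phi$ has a second order Taylor expansion. Consequently, if $x_\hbar=x_0+O(\hbar)$, there are affine functions $a_\hbar$ such that
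\begin{equation}\label{eq:blowup}
\hbar^{-2}\phi(x_\hbar+\hbar\xi)-a_\hbar(\xi) \to \tfrac12\,\xi\cdot A\xi \qquad\text{locally uniformly in}\ \xi\in\R^d \,.
\end{equation}
The same applies to $\psi$.

The coordinates $x$ will be used for the upper bound. In them the mass has a continuous, positive density.

\begin{lemma}\label{primal}
Let $K\in\K$, let $U$ be a bounded Borel function on $\Sph^d$, let $f\in C^\infty(\Sph^d)$ and put $u:=(f/h_K)\circ\nu$. Then
\begin{align}
\int_{\Sph^d} Uf^2\,d\mu_K & = \sum_\iota \int_I U(\nu)\,u^2\,\phi^{-n}\,dx \,, \label{eq:primalmass}\\
\int_{\Sph^d} U\,d\omega_K & = \sum_\iota \int_I U(\nu)\sqrt{\det D^2\phi}\ \phi^{-d/2}\,dx \,. \label{eq:primalomega}
\end{align}
If $K\in\K_+^\infty$, then $\phi$ is smooth, $D^2\phi>0$ on $\R^d$ and
\begin{equation}\label{eq:primalform}
t_K[f] = \sum_\iota \int_I \nabla u\cdot(D^2\phi)^{-1}\nabla u\ \phi^{-d}\,dx \,.
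\end{equation}
\end{lemma}

\begin{proof}
The measure $S_K$ is the image of $\mathcal H^d|_{\partial K}$ under $\nu$, we have $h_K(\nu)=X\cdot\nu$, and
$$
(X\cdot\nu)\,d\mathcal H^d = |\det(\partial_1X,\ldots,\partial_dX,X)|\,dx = \phi^{-n}\,dx \,.
$$
This gives \eqref{eq:primalmass}. At a point where \eqref{eq:alex} holds, we expand the identity $\phi X=\iota$ to second order and take the scalar product with $\nu$. We find that the second fundamental form is given in the coordinates $x$ by
$$
\mathrm{II} = (X\cdot\nu)\,\phi^{-1}D^2\phi \,.
$$
Since $\kappa^{1/2}\,d\mathcal H^d=\sqrt{\det\mathrm{II}}\,dx$, we obtain \eqref{eq:primalomega}. For $K\in\K_+^\infty$ the pull-back of $R$ under $\nu$ is $\mathrm{II}$, so \eqref{eq:primalform} follows from \eqref{eq:smooth}.
\end{proof}

The coordinates $y$ will be used for the lower bound. Let $M_\psi$ be the Monge--Amp\`ere measure of a convex function $\psi$ on $\R^d$. It equals $\det D^2\psi\,dy$ for smooth $\psi$, and it is weakly continuous under locally uniform convergence of convex functions \cite{RaTa}. Since
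$$
\xi\cdot(\cof A)\xi=\det(A+\xi\otimes\xi)-\det A \,,
$$
the expression $\cof D^2\psi\,dy$ likewise extends to a weakly continuous, matrix-valued measure $\Sigma_\psi$. Neither measure changes when an affine function is added to $\psi$.

\begin{lemma}\label{dual}
Let $K\in\K$, $V\in L^1(\mu_K)$ and $v\in C_c^\infty(\R^d)$. Define $f\in C^\infty(\Sph^d)$ by $f(\theta(y)):=v(y)/|\iota(y)|$ and by $f:=0$ outside the range of $\theta$. Then
\begin{align*}
\int_{\Sph^d} Vf^2\,d\mu_K & = \int_{\R^d} V(\theta)\,v^2\,\psi^{-1}\,dM_\psi \,,\\
t_K[f] & = \int_{\R^d} \nabla v\cdot d\Sigma_\psi\nabla v + (n-1)\int_{\R^d} v^2\,\psi^{-1}\,dM_\psi \,.
\end{align*}
\end{lemma}

\begin{proof}
Let first $K\in\K_+^\infty$. The boundary point with normal $\theta(y)$ has the orthogonal projection $\nabla\psi(y)$ onto $\R^d$, and this projection multiplies area by $|\iota(y)|^{-1}$. Thus $S_K$ is given in the coordinates $y$ by $|\iota(y)|\,dM_\psi$. By approximation this identity of measures holds for all $K\in\K$, which yields the first formula.

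For $K\in\K_+^\infty$ and small $|s|$, the function $h_K+sf$ is the support function of a body $K_s\in\K_+^\infty$, and
$$
n\,\mathsf V(f,K_s,\ldots,K_s) = \int_{\Sph^d} f\,dS_{K_s} = \int_{\R^d} v\det D^2(\psi+sv)\,dy \,.
$$
We differentiate at $s=0$ and integrate by parts, using that $\cof D^2\psi$ is divergence free. This gives $n(n-1)\mathsf V(f,f,K,\ldots,K)=-\int\nabla v\cdot d\Sigma_\psi\nabla v$. Both sides are continuous in $K$, and the second formula follows.
\end{proof}


\subsection{A Poincar\'e inequality}

The constant in the next lemma depends only on how far $\Phi$ is from an affine function, and not on any bound for its Hessian.

\begin{lemma}\label{poincare}
Let $T\subset\R^d$ be a compact convex polytope with nonempty interior and let $\Phi\in C^\infty(\R^d)$ with $D^2\Phi>0$. Assume that $0\leq\Phi-a\leq\delta$ on $T$ for some affine function $a$. Then for all $u\in C^\infty(T)$ with $\int_Tu\,dx=0$,
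$$
\int_T u^2\,dx \leq e\delta \int_T \nabla u\cdot(D^2\Phi)^{-1}\nabla u\,dx \,.
$$
\end{lemma}

\begin{proof}
The Brascamp--Lieb inequality \cite[Theorem 4.1]{BrLi} states that
$$
\inf_{s\in\R}\int_{\R^d}(u-s)^2e^{-F}\,dx \leq \int_{\R^d}\nabla u\cdot(D^2F)^{-1}\nabla u\ e^{-F}\,dx
$$
for $u\in C_c^\infty(\R^d)$ and $F\in C^2(\R^d)$ with $D^2F>0$ and $e^{-F}\in L^1(\R^d)$. Write $T=\bigcap_i\{b_i\leq0\}$ with finitely many affine functions $b_i$, and take
$$
F=\delta^{-1}(\Phi-a)+k\sum_i\max\{b_i,0\}^3 \,.
$$
Then $(D^2F)^{-1}\leq\delta(D^2\Phi)^{-1}$. As $k\to\infty$, the weight $e^{-F}$ decreases to zero outside $T$, while on $T$ it is independent of $k$ and lies between $e^{-1}$ and $1$. Since $\int_T(u-s)^2\,dx\geq\int_Tu^2\,dx$, the lemma follows.
\end{proof}


\subsection{Decomposition into cubes}\label{sec:cubes}

Let $\ell\geq1$ be an integer and $Q_\ell:=[0,\ell]^d$. Since $t_K\geq0$, the quantity $N_\hbar(V)$ is nonincreasing in $\hbar$. The upper and lower limits of $\hbar^dN_\hbar(V)$ can therefore be computed along the sequence $\hbar=2/(\ell m)$, $m=1,2,\ldots$, whose consecutive ratios tend to one. In Sections \ref{sec:lower} and \ref{sec:upper} we restrict $\hbar$ to this sequence. Then $I$ is the union of a family $\mathcal Q_\hbar$ of closed cubes of side length $\ell\hbar$ with disjoint interiors. We always let first $\hbar\to0$ and then $\ell\to\infty$.

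For a matrix $A>0$, consider the form $\int_{Q_\ell}\nabla w\cdot A^{-1}\nabla w\,d\xi$ in $L^2(Q_\ell)$. Let $N_\ell^{\rm D}(E,A)$ be the number of its Dirichlet eigenvalues $<E$ and $N_\ell^{\rm N}(E,A)$ the number of its Neumann eigenvalues $\leq E$. The classical Weyl law for the parallelepiped $A^{1/2}Q_1$ gives, for $E\geq0$,
\begin{equation}\label{eq:classical}
\lim_{\ell\to\infty}\ell^{-d}N_\ell^{\rm D}(E,A) = \lim_{\ell\to\infty}\ell^{-d}N_\ell^{\rm N}(E,A) = L_d^\cl\sqrt{\det A}\ E^{d/2} \,.
\end{equation}


\section{Lower bound on $N_\hbar(V)$}\label{sec:lower}

In analogy with \eqref{eq:primalomega} we define a Borel measure $\omega_K^*$ on $\Sph^d$ by
\begin{equation}\label{eq:dualomega}
\int_{\Sph^d}U\,d\omega_K^* := \sum_\iota\int_I U(\theta)\sqrt{\det D^2\psi}\ \psi^{-d/2}\,dy \,.
\end{equation}
We shall see in Subsection \ref{sec:proof} that $\omega_K^*=\omega_K$. Here we prove that for every $\mu_K$-integrable Borel function $V$,
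\begin{equation}\label{eq:lower}
\liminf_{\hbar\to0}\hbar^dN_\hbar(V) \geq L_d^\cl\int_{\Sph^d}V_-^{d/2}\,d\omega_K^* \,.
\end{equation}

The function $W:=V(\theta)/\psi$ is locally integrable with respect to $M_\psi$. For $Q\in\mathcal Q_\hbar$, let $N_Q^-$ be the index of
$$
q_\hbar[v] := \hbar^2\int\nabla v\cdot d\Sigma_\psi\nabla v + \int\left(W+\hbar^2(n-1)\psi^{-1}\right)v^2\,dM_\psi
$$
on the smooth functions $v$ supported in the interior of $Q$. By Lemma \ref{dual}, $q_\hbar[v]=\hbar^2t_K[f]+\int Vf^2\,d\mu_K$. Different pairs $(\iota,Q)$ give functions $f$ with disjoint supports, and therefore
\begin{equation}\label{eq:dirichlet}
\hbar^dN_\hbar(V) \geq \hbar^d\sum_\iota\sum_{Q\in\mathcal Q_\hbar}N_Q^- = \sum_\iota\int_I\ell^{-d}N^-_{Q_\hbar(y)}\,dy \,,
\end{equation}
where $Q_\hbar(y)$ is the cube containing $y$, which is unique for almost every $y$.

For Lebesgue almost every $y_0\in I$, the analogue of \eqref{eq:blowup} holds for $\psi$ at $y_0$, and
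\begin{equation}\label{eq:lebesgue}
\int_{|y-y_0|<r}|W-W(y_0)|\,dM_\psi = o(r^d) \qquad\text{as}\ r\to0 \,.
\end{equation}
The latter follows by applying Lebesgue's differentiation theorem to the Radon measures $M_\psi$ and $|W-s|\,M_\psi$ with $s$ rational. Fix such a point and assume that $A:=D^2\psi(y_0)>0$.

Write $Q_\hbar(y_0)=y_\hbar+\hbar Q_\ell$, so that $y_\hbar=y_0+O(\hbar)$, and put $\psi_\hbar(\xi):=\hbar^{-2}\psi(y_\hbar+\hbar\xi)$. Under the substitution $y=y_\hbar+\hbar\xi$ the measures $M_\psi$ and $\Sigma_\psi$ become $\hbar^dM_{\psi_\hbar}$ and $\hbar^d\Sigma_{\psi_\hbar}$. By \eqref{eq:blowup}, $M_{\psi_\hbar}$ and $\Sigma_{\psi_\hbar}$ converge weakly to $\det A\,d\xi$ and $(\det A)A^{-1}\,d\xi$. If $w$ is smooth and supported in the interior of $Q_\ell$, then together with \eqref{eq:lebesgue} this gives
$$
\hbar^{-d}\,q_\hbar\big[w((\cdot-y_\hbar)/\hbar)\big] \to \det A\int_{Q_\ell}\left(\nabla w\cdot A^{-1}\nabla w+W(y_0)\,w^2\right)d\xi \,.
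$$
If the limit is negative definite on a finite-dimensional space of such $w$, then so is the left side for small $\hbar$. Hence
$$
\liminf_{\hbar\to0}N^-_{Q_\hbar(y_0)} \geq N_\ell^{\rm D}(W(y_0)_-,A) \,.
$$
By \eqref{eq:classical}, for almost every $y\in I$,
$$
\liminf_{\ell\to\infty}\,\liminf_{\hbar\to0}\,\ell^{-d}N^-_{Q_\hbar(y)} \geq L_d^\cl\sqrt{\det D^2\psi(y)}\ W(y)_-^{d/2} \,,
$$
the inequality being trivial where $\det D^2\psi=0$. Applying Fatou's lemma twice in \eqref{eq:dirichlet}, we arrive at \eqref{eq:lower}.


\section{Upper bound on $N_\hbar(V)$}\label{sec:upper}

We now show that, under the assumptions of Theorem \ref{main},
\begin{equation}\label{eq:upper}
\limsup_{\hbar\to0}\hbar^dN_\hbar(V) \leq L_d^\cl\int_{\Sph^d}V_-^{d/2}\,d\omega_K \,.
\end{equation}
Since $N_\hbar(V)\leq N_\hbar(-V_-)$, we may take $V$ to be a bounded, nonpositive Borel function. We do not yet know that $N_\hbar(V)$ is finite, so we work with
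$$
k_\hbar:=\min\{N_\hbar(V),\lfloor\hbar^{-d-1}\rfloor\} \,.
$$
It is enough to prove \eqref{eq:upper} with $k_\hbar$ in place of $N_\hbar(V)$, because this forces $k_\hbar=N_\hbar(V)$ for small $\hbar$.


\subsection{Neumann bracketing}

In this section $W:=V_-(\nu)\,\phi^{-n}$, a bounded, measurable function on $I$. Fix $\hbar$ and a subspace of $C^\infty(\Sph^d)$ of dimension $k_\hbar$ on which $\hbar^2t_K[f]+\int Vf^2\,d\mu_K$ is negative definite. For $\tilde K\in\K_+^\infty$, let $\tilde\phi$ and $\tilde u$ be the functions associated with $\tilde K$ and $f$ as in Lemma \ref{primal}.

As $\tilde K\to K$, we have $\tilde\phi\to\phi$ locally uniformly. By convexity, $\nabla\tilde\phi\to\nabla\phi$ wherever $\phi$ is differentiable, so $\tilde u\to u$ boundedly and almost everywhere. Also $t_{\tilde K}[f]\to t_K[f]$. By \eqref{eq:primalform} for $\tilde K$ and \eqref{eq:primalmass} for $K$, it follows that
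$$
\sum_\iota\int_I\left(\hbar^2\,\nabla\tilde u\cdot(D^2\tilde\phi)^{-1}\nabla\tilde u\ \phi^{-d}-W\tilde u^2\right)dx \to \hbar^2t_K[f]+\int_{\Sph^d}Vf^2\,d\mu_K \,.
$$
Here we replaced $\tilde\phi^{-d}$ by $\phi^{-d}$, which changes the first term by a factor $1+o(1)$. We choose $\tilde K$, depending on $\hbar$, so close to $K$ that the left side is negative definite on our subspace and that, for all $\iota$,
\begin{equation}\label{eq:close}
|\tilde\phi-\phi|\leq\hbar^3 \qquad\text{on}\ I \,.
\end{equation}

For $Q\in\mathcal Q_\hbar$ put $W_Q:=W\max_Q\phi^d$, and let $N_Q^+$ be the index of
\begin{equation}\label{eq:cubeform}
\int_Q\left(\hbar^2\,\nabla u\cdot(D^2\tilde\phi)^{-1}\nabla u-W_Qu^2\right)dx \,, \qquad u\in C^\infty(Q) \,.
\end{equation}
Bounding $\phi^{-d}$ from below by its minimum on each cube and decoupling the cubes, we obtain
\begin{equation}\label{eq:neumann}
k_\hbar\leq\sum_\iota\sum_{Q\in\mathcal Q_\hbar}N_Q^+ \,.
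\end{equation}
There is an $E_0\geq1$, independent of $\ell$, $\hbar$ and $Q$, such that $0\leq W_Q\leq E_0$. Until the end of Subsection \ref{sec:count} we consider a single $\iota$.


\subsection{Cubes on which $\phi$ is nearly quadratic}

On the regular cubes we shall use the following lemma. It requires only uniform convergence of the convex functions.

\begin{lemma}\label{compact}
Let $A>0$ and $E\geq0$. Let $\Phi_j\in C^\infty(\R^d)$ with $D^2\Phi_j>0$ converge uniformly on $Q_\ell$ to $\frac12\xi\cdot A\xi$, and let $0\leq W_j\leq E_0$ with $W_j\to E$ in $L^1(Q_\ell)$. Then for all large $j$ the index of
$$
\int_{Q_\ell}\left(\nabla u\cdot(D^2\Phi_j)^{-1}\nabla u-W_ju^2\right)d\xi \,, \qquad u\in C^\infty(Q_\ell) \,,
$$
is at most $N_\ell^{\rm N}(E,A)$.
\end{lemma}

\begin{proof}
Suppose that the index is at least $k$ along a subsequence, and let $u_j^1,\ldots,u_j^k$ be an $L^2$-orthonormal basis of a subspace on which the form is negative definite. Divide $Q_\ell$ into cubes of side length $r$ and let $\Pi_r$ be the orthogonal projection onto the functions that are constant on each of them. For large $j$, the function $\Phi_j$ differs on each small cube by at most $Cr^2$ from an affine function, with $C$ depending only on $A$ and $d$. Lemma \ref{poincare} gives
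$$
\limsup_{j\to\infty}\|u_j^i-\Pi_ru_j^i\|^2\leq 2eCE_0\,r^2 \,.
$$
Since $\Pi_r$ has finite rank and $r$ can be arbitrarily small, the sequences $(u_j^i)_j$ are relatively compact in $L^2(Q_\ell)$. Along a further subsequence they converge to orthonormal functions $u^1,\ldots,u^k$.

Let $u$ be a linear combination of the $u^i$ and $u_j$ the same combination of the $u_j^i$. If $Y$ is a smooth vector field supported in the interior of $Q_\ell$, then by completing a square,
$$
-2\int u_j\Div Y\,d\xi-\int Y\cdot D^2\Phi_j\,Y\,d\xi \leq \int\nabla u_j\cdot(D^2\Phi_j)^{-1}\nabla u_j\,d\xi \leq \int W_ju_j^2\,d\xi \,.
$$
We have $D^2\Phi_j\to A$ in the sense of distributions. Moreover, $u_j^2\to u^2$ in $L^1$ and $W_j\to E$ boundedly in measure. Therefore
$$
-2\int u\Div Y\,d\xi-\int Y\cdot AY\,d\xi\leq E\int u^2\,d\xi \,.
$$
Taking the supremum over $Y$, we find that $u\in H^1(Q_\ell)$ and $\int\nabla u\cdot A^{-1}\nabla u\,d\xi\leq E\int u^2\,d\xi$. The min-max principle gives $k\leq N_\ell^{\rm N}(E,A)$.
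\end{proof}


\subsection{A bound valid on every cube}

The irregular cubes may occupy little volume, but the numbers $N_Q^+$ need not be uniformly bounded. To compensate for this we change variables. By Minty's theorem \cite{Mn,AlAm}, every $p\in\R^d$ has a unique decomposition
$$
p=x+y \qquad\text{with}\qquad y\in\partial\phi(x) \,,
$$
and the map $J:p\mapsto x$ is $1$-Lipschitz. For $p=x+y$ and $p'=x'+y'$ decomposed in this way we set
$$
\rho(p,p') := (x-x')\cdot(y-y') \,.
$$
By the monotonicity of $\partial\phi$ and an elementary inequality,
\begin{equation}\label{eq:rho}
0\leq\rho(p,p')\leq\tfrac14|p-p'|^2 \,.
\end{equation}
Note that $J$ and $\rho$ are defined through $\phi$ rather than $\tilde\phi$, so they do not depend on $\hbar$. Since $\phi$ is Lipschitz, the set $J^{-1}(I)$ is bounded.

\begin{lemma}\label{net}
Let $c:=(3eE_0)^{-1}$ and $\hbar\leq c$. For each $Q\in\mathcal Q_\hbar$ there is a finite set $\Lambda_Q\subset J^{-1}(Q)$ with exactly $N_Q^+$ elements such that
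$$
\rho(p,p')\geq c\hbar^2 \qquad\text{for all distinct}\ p,p'\in\Lambda_Q \,.
$$
\end{lemma}

\begin{proof}
Put $\delta:=c\hbar^2$. Let $\{p_1,\ldots,p_k\}$ be a maximal subset of $J^{-1}(Q)$ with $\rho(p_i,p_j)\geq\delta$ for $i\neq j$. It is finite by \eqref{eq:rho}. We show that $N_Q^+\leq k$, so that $\Lambda_Q$ can be chosen as a subset.

Write $p_i=x_i+y_i$ and consider the supporting affine functions
$$
a_i(x):=\phi(x_i)+y_i\cdot(x-x_i)\leq\phi(x) \,.
$$
Given $x\in Q$, choose $y\in\partial\phi(x)$. By maximality there is an $i$ with $\rho(x+y,p_i)<\delta$. Since $\phi(x_i)\geq\phi(x)+y\cdot(x_i-x)$, we obtain
$$
\phi(x)-a_i(x)\leq(y-y_i)\cdot(x-x_i)<\delta \,.
$$
Thus $0\leq\phi-\max_ia_i<\delta$ on $Q$.

The convex polytopes $T_i:=\{x\in Q:\ a_i(x)=\max_ja_j(x)\}$ cover $Q$. They overlap only in null sets, because the $y_i$ are distinct. By \eqref{eq:close} and $\hbar^3\leq\delta$, we have $-\delta\leq\tilde\phi-a_i\leq2\delta$ on $T_i$. Suppose that $\int_{T_i}u\,dx=0$ for all $i$. Applying Lemma \ref{poincare} to each $T_i$ with nonempty interior, we get
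$$
\int_QW_Qu^2\,dx\leq 3e\delta E_0\int_Q\nabla u\cdot(D^2\tilde\phi)^{-1}\nabla u\,dx \,.
$$
As $3e\delta E_0=\hbar^2$, the form \eqref{eq:cubeform} is nonnegative on a subspace of codimension at most $k$.
\end{proof}


\subsection{Counting the points}\label{sec:count}

We denote by $B_r(p)$ the open ball in $\R^d$ of radius $r$ around $p$, and put $B_r:=B_r(0)$. The local density of the points from Lemma \ref{net} is
$$
m_\hbar(p) := \frac1{|B_{\ell^2}|}\sum_{Q\in\mathcal Q_\hbar}\#\big(\Lambda_Q\cap B_{\ell^2\hbar}(p)\big) \,.
$$
It is normalized so that
\begin{equation}\label{eq:integral}
\hbar^d\sum_{Q\in\mathcal Q_\hbar}N_Q^+=\int_{\R^d}m_\hbar(p)\,dp \,.
\end{equation}
Let $g$ be a finite Borel function which vanishes outside $I$ and satisfies
$$
g=L_d^\cl\sqrt{\det D^2\phi}\ (W\phi^d)^{d/2}=L_d^\cl\,V_-(\nu)^{d/2}\sqrt{\det D^2\phi}\ \phi^{-d/2}
$$
almost everywhere on $I$.

\begin{lemma}\label{density}
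There is a constant $C$, independent of $\ell$ and $\hbar$, such that $m_\hbar\leq C\,\1_{B_C}$ for $\hbar\leq\min\{c,\ell^{-2}\}$. Moreover, for almost every $p\in\R^d$,
\begin{equation}\label{eq:density}
\limsup_{\ell\to\infty}\,\limsup_{\hbar\to0}\,m_\hbar(p)\leq g(J(p))\,|\det DJ(p)| \,.
\end{equation}
\end{lemma}

\begin{proof}
The constants $C$ below are independent of $\ell$, $\hbar$ and $p$. Cover $B_{\ell^2\hbar}(p)$ by $C\ell^d$ balls $B'$ of radius $\ell\hbar$. Since $J$ is $1$-Lipschitz, each $J(B')$ meets at most $4^d$ cubes of $\mathcal Q_\hbar$. Hence
\begin{equation}\label{eq:cover}
m_\hbar(p)\leq C\ell^{-d}\max_{B',Q}\#\big(\Lambda_Q\cap B'\cap B_{\ell^2\hbar}(p)\big) \,.
\end{equation}
By \eqref{eq:rho}, the points of a single $\Lambda_Q$ are at least $2\sqrt c\,\hbar$ apart, so the maximum is at most $C\ell^d$. Also $m_\hbar$ vanishes at distance more than $\ell^2\hbar\leq1$ from $J^{-1}(I)$. This proves the first assertion.

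For the second assertion we may assume, by Rademacher's theorem, that $J$ is differentiable at $p$. Let $P:=DJ(p)$. We distinguish two cases.

\emph{Case 1: $P$ or $1-P$ is singular.} Put $\rho_0(\xi):=P\xi\cdot(1-P)\xi$. As $\hbar\to0$,
$$
\hbar^{-2}\rho(p+\hbar\xi,p+\hbar\xi')\to\rho_0(\xi-\xi')
$$
uniformly for $\xi,\xi'$ in bounded sets. By \eqref{eq:rho}, $0\leq\rho_0(\xi)\leq|\xi|^2/4$. In the present case the nonnegative quadratic form $\rho_0$ vanishes at some $\xi_0\neq0$. So, if $\pi$ is the orthogonal projection onto $\xi_0^\perp$, then
$$
\rho_0(\xi)=\rho_0(\pi\xi)\leq\tfrac14|\pi\xi|^2 \,.
$$
It follows that for small $\hbar$ and all $Q$, the projections under $\pi$ of distinct points of $\Lambda_Q\cap B_{\ell^2\hbar}(p)$ are at least $\sqrt c\,\hbar$ apart. The maximum in \eqref{eq:cover} is then at most $C\ell^{d-1}$. Hence $\limsup_{\hbar\to0}m_\hbar(p)\leq C/\ell$, and the left side of \eqref{eq:density} vanishes.

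\emph{Case 2: $P$ and $1-P$ are invertible.} By the area formula, $\det DJ=0$ almost everywhere on the preimage under $J$ of any null set. We may therefore assume that $x_0:=J(p)$ avoids any prescribed null set. If $x_0\notin I$, then $m_\hbar(p)=0$ for small $\hbar$. So let $x_0$ be an interior point of $I$ and a Lebesgue point of $W$ at which \eqref{eq:alex} and the formula for $g$ hold. Put $A:=D^2\phi(x_0)$ and $E:=W(x_0)\phi(x_0)^d$. Inserting $x=J(p')$ and $y=p'-J(p')$ into \eqref{eq:alex} and letting $p'\to p$, we find $1-P=AP$. Thus $A>0$.

A cube that contributes to $m_\hbar(p)$ meets $J(B_{\ell^2\hbar}(p))$. For small $\hbar$ it is therefore contained in $x_0+\hbar G_\ell$, where
$$
G_\ell:=PB_{\ell^2}+B_{1+\sqrt d\,\ell} \,.
$$
This set contains at most $\ell^{-d}|G_\ell|$ cubes of $\mathcal Q_\hbar$. Let $Q=x_\hbar+\hbar Q_\ell$ be one among them for which $N_Q^+$ is largest. Then $x_\hbar=x_0+O(\hbar)$. By \eqref{eq:blowup} and \eqref{eq:close},
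$$
\hbar^{-2}\tilde\phi(x_\hbar+\hbar\xi)-a_\hbar(\xi)\to\tfrac12\,\xi\cdot A\xi \qquad\text{uniformly on}\ Q_\ell \,,
$$
and, since $x_0$ is a Lebesgue point, $W_Q(x_\hbar+\hbar\,\cdot)\to E$ in $L^1(Q_\ell)$. The substitution $x=x_\hbar+\hbar\xi$ turns \eqref{eq:cubeform} into $\hbar^d$ times a form as in Lemma \ref{compact}. Hence $N_Q^+\leq N_\ell^{\rm N}(E,A)$ for small $\hbar$, and
$$
\limsup_{\hbar\to0}m_\hbar(p)\leq\frac{|G_\ell|}{|B_{\ell^2}|}\ \ell^{-d}N_\ell^{\rm N}(E,A) \,.
$$
As $\ell\to\infty$, the fraction tends to $|\det P|$, and the remaining factor tends to $g(x_0)$ by \eqref{eq:classical}.
\end{proof}


\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

We combine \eqref{eq:neumann} and \eqref{eq:integral}. The uniform bound in Lemma \ref{density} allows us to apply Fatou's lemma for upper limits, first as $\hbar\to0$ and then as $\ell\to\infty$. We obtain
$$
\limsup_{\hbar\to0}\hbar^dk_\hbar\leq\sum_\iota\int_{\R^d}g(J(p))\,|\det DJ(p)|\,dp=\sum_\iota\int_Ig\,dx \,.
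$$
The equality is the area formula, since $J^{-1}(x)=x+\partial\phi(x)$ is a single point for almost every $x$. By \eqref{eq:primalomega} the right side equals $L_d^\cl\int V_-^{d/2}\,d\omega_K$. This proves \eqref{eq:upper}.

It remains to show that $\omega_K^*=\omega_K$. This is known from Hug's work \cite{Hu1,Hu2}, but it also follows from our two bounds. Taking $V=-\1_Z$ in \eqref{eq:lower} and \eqref{eq:upper}, we get $\omega_K^*(Z)\leq\omega_K(Z)$ for every Borel set $Z$ and every $K\in\K$. Passing from $K$ to $K^\circ$ interchanges $\phi$ and $\psi$, so by \eqref{eq:primalomega} and \eqref{eq:dualomega},
$$
\omega_K(\Sph^d)=\omega^*_{K^\circ}(\Sph^d)\leq\omega_{K^\circ}(\Sph^d)=\omega_K^*(\Sph^d) \,.
$$
Thus the finite measures $\omega_K^*\leq\omega_K$ have the same total mass and coincide. Now \eqref{eq:lower} and \eqref{eq:upper} give \eqref{eq:main}, and \eqref{eq:weyl} is the case $V=-1$, $\lambda=\hbar^{-2}$. \qed


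\section{Weak convergence of the densities}\label{sec:weak}

By Theorem \ref{main} there is an orthonormal basis $(f_k)$ of $L^2(\mu_K)$ consisting of eigenfunctions of $H_K$, with eigenvalues $\lambda_k(K)$.

\begin{theorem}\label{weak}
Let $K\in\K$. Then, as $\lambda\to\infty$,
$$
\lambda^{-d/2}\sum_{\lambda_k(K)<\lambda}f_k^2\ \rightharpoonup\ L_d^\cl\,\frac{d\omega_K}{d\mu_K} \qquad\text{weakly in}\ L^1(\mu_K) \,.
$$
\end{theorem}

The proof consists in differentiating the asymptotics for eigenvalue sums with respect to the potential. We take this argument from \cite{EvLeSiSo} and \cite[Subsection 4.1]{Fr}, where it is applied to Schr\"odinger operators.

\begin{proof}
For bounded $V$ we have $\Tr(\hbar^2H_K+V)_-=\int_0^{\|V\|_\infty}N_\hbar(V+s)\,ds$, and the integrand is at most $N_\hbar(V)$. By Theorem \ref{main} and dominated convergence,
\begin{equation}\label{eq:sums}
\lim_{\hbar\to0}\hbar^d\Tr(\hbar^2H_K+V)_-=\frac{L_d^\cl}{1+d/2}\int_{\Sph^d}V_-^{1+d/2}\,d\omega_K \,.
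\end{equation}

Let $U\in L^\infty(\mu_K)$, let $\epsilon>0$ with $\epsilon\|U\|_\infty<1$, and let $\Gamma_\hbar$ be the spectral projection of $H_K$ for the interval $[0,\hbar^{-2})$. The variational principle for sums of eigenvalues gives
$$
-\Tr(\hbar^2H_K-1+\epsilon U)_-\leq\Tr(\hbar^2H_K-1+\epsilon U)\Gamma_\hbar=-\Tr(\hbar^2H_K-1)_-+\epsilon\Tr U\Gamma_\hbar \,.
$$
By \eqref{eq:sums} it follows that
$$
\liminf_{\hbar\to0}\hbar^d\Tr U\Gamma_\hbar\geq\frac{L_d^\cl}{1+d/2}\int_{\Sph^d}\frac{1-(1-\epsilon U)^{1+d/2}}{\epsilon}\,d\omega_K \,.
$$
The right side tends to $L_d^\cl\int U\,d\omega_K$ as $\epsilon\to0$. Applying the same bound to $-U$, we conclude that $\hbar^d\Tr U\Gamma_\hbar\to L_d^\cl\int U\,d\omega_K$. With $\lambda=\hbar^{-2}$ this is the assertion.
\end{proof}


\begin{thebibliography}{99}

\bibitem{AlAm} G. Alberti, L. Ambrosio, \emph{A geometrical approach to monotone functions in $\R^n$}. Math. Z. \textbf{230} (1999), 259--316.

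\bibitem{BiSo} M. Sh. Birman, M. Z. Solomyak, \emph{Spectral asymptotics of nonsmooth elliptic operators. I, II}. Trudy Moskov. Mat. Obshch. \textbf{27} (1972), 3--52; \textbf{28} (1973), 3--34.

\bibitem{BrLi} H. J. Brascamp, E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}. J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem{Du} R. M. Dudley, \emph{Metric entropy of some classes of sets with differentiable boundaries}. J. Approx. Theory \textbf{10} (1974), 227--236.

\bibitem{EvLeSiSo} W. D. Evans, R. T. Lewis, H. Siedentop, J. P. Solovej, \emph{Counting eigenvalues using coherent states with an application to Dirac and Schr\"odinger operators in the semi-classical limit}. Ark. Mat. \textbf{34} (1996), 265--283.

\bibitem{Fr} R. L. Frank, \emph{Weyl's law under minimal assumptions}. arXiv preprint (2022).

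\bibitem{Hi} D. Hilbert, \emph{Grundz\"uge einer allgemeinen Theorie der linearen Integralgleichungen}. Teubner, Leipzig, 1912.

\bibitem{HuIv1} Y. Hu, M. N. Ivaki, \emph{Centro-affine spectral geometry of polytopes}. arXiv:2609.21670.

\bibitem{HuIv2} Y. Hu, M. N. Ivaki, \emph{Continuity of the centro-affine spectral gap for polytopes}. arXiv:2611.39964.

\bibitem{Hu1} D. Hug, \emph{Contributions to affine surface area}. Manuscripta Math. \textbf{91} (1996), 283--301.

\bibitem{Hu2} D. Hug, \emph{Curvature relations and affine surface area for a general convex body and its polar}. Results Math. \textbf{29} (1996), 233--248.

\bibitem{KoMi} A. V. Kolesnikov, E. Milman, \emph{Local $L^p$-Brunn--Minkowski inequalities for $p<1$}. Mem. Amer. Math. Soc. \textbf{277} (2022), no. 1360.

\bibitem{Kr} M. G. Krein, \emph{Determination of the density of a nonhomogeneous symmetric cord by its frequency spectrum}. Dokl. Akad. Nauk SSSR \textbf{76} (1951), 345--348.

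\bibitem{Lu} E. Lutwak, \emph{The Brunn--Minkowski--Firey theory. II. Affine and geominimal surface areas}. Adv. Math. \textbf{118} (1996), 244--294.

\bibitem{McRa} H. P. McKean, D. B. Ray, \emph{Spectral distribution of a differential operator}. Duke Math. J. \textbf{29} (1962), 281--292.

\bibitem{Mi1} E. Milman, \emph{A sharp centro-affine isospectral inequality of Szeg\"o--Weinberger type and the $L^p$-Minkowski problem}. arXiv:2103.02994.

\bibitem{Mi2} E. Milman, \emph{Centro-affine differential geometry and the log-Minkowski problem}. arXiv:2104.12408.

\bibitem{Mn} G. J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}. Duke Math. J. \textbf{29} (1962), 341--346.

\bibitem{Pe} C. M. Petty, \emph{Affine isoperimetric problems}. Ann. New York Acad. Sci. \textbf{440} (1985), 113--127.

\bibitem{RaTa} J. Rauch, B. A. Taylor, \emph{The Dirichlet problem for the multidimensional Monge--Amp\`ere equation}. Rocky Mountain J. Math. \textbf{7} (1977), 345--364.

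\bibitem{Sc} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}. Second edition, Cambridge University Press, Cambridge, 2014.

\bibitem{Sch} C. Sch\"utt, \emph{Random polytopes and affine surface area}. Math. Nachr. \textbf{170} (1994), 227--249.

\bibitem{ScWe} C. Sch\"utt, E. Werner, \emph{The convex floating body}. Math. Scand. \textbf{66} (1990), 275--290.

\bibitem{ShHa} Y. Shenfeld, R. van Handel, \emph{The extremals of Minkowski's quadratic inequality}. Duke Math. J. \textbf{171} (2022), 957--1027.

\bibitem{Si} B. Simon, \emph{A canonical decomposition for quadratic forms with applications to monotone convergence theorems}. J. Funct. Anal. \textbf{28} (1978), 377--385.

\bibitem{Za} T. Zamfirescu, \emph{The curvature of most convex surfaces vanishes almost everywhere}. Math. Z. \textbf{174} (1980), 135--139.

\end{thebibliography}

\end{document}
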